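\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\atoms}{\mathbb{A}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\lt}[2]{\langle #1,#2\rangle}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\sopen}{\mathtt{o}}
\newcommand{\scont}{\mathtt{c}}
\newcommand{\stok}{\mathtt{t}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\waut}{\mathcal{W}}
\newcommand{\Cod}{\mathit{Cod}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Semilinearity Is Undecidable\\ for One-Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that it is undecidable whether the Parikh (commutative) image of a
one-register automaton is semilinear. Register automata, introduced by Kaminski
and Francez, read words whose letters carry a label from a finite set and an
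atom from an infinite one. With one register their Parikh images have star
height at most two, and Danieli asked whether the images of height one, the
semilinear ones, can be recognized. We prove that this problem is
$\Sigma^0_2$-complete, already for deterministic automata with two labels, and
that Parikh universality and Parikh equivalence of such automata are
undecidable. The proof has two steps. First, we encode computations as tilings
of an interval, so that an incorrect encoding can be exposed without ordering
its pieces. Second, we build an automaton that misses exactly the correct
encodings, and show that its image is semilinear only if their size is bounded.

We give two applications. Universality is undecidable for explicitly presented
semilinear sets of data vectors, even without labels. For every $n\geq1$, it is
undecidable whether the image of a one-register context-free grammar has star
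height at most $n$.
\end{abstract}

\section{Introduction}

Questions about languages often become easier once the order of letters is
forgotten. Over a finite alphabet, the Parikh image of a regular or
context-free language is an effectively computable semilinear set
\cite{Parikh}, and inclusion between semilinear sets is decidable \cite{GS}.
Thus grammars can be compared up to reordering although their languages cannot
be compared.

We ask how much of this survives over an infinite alphabet, where letters carry
data values, called \emph{atoms}, that can only be tested for equality. The
basic model here is the \emph{register automaton} \cite{KF94}, and the Parikh
image of a word is a finite multiset of letters, called a \emph{data vector}.
Hofman, Juzepczuk, Lasota and Pattathurajan \cite{HJLP} extended rational and
semilinear sets to data vectors by allowing unions that are finite up to
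renaming of atoms. They proved that the image of a one-register automaton is
always rational, but need not be semilinear.

Danieli \cite{Danieli} refined this result using the \emph{star height}, the
least nesting depth of stars in a rational expression. The semilinear sets are
those of height at most one, and the image of a one-register automaton has
height at most two. Height zero is decidable, since it amounts to a bound on
the length of accepted words. The concluding section of \cite{Danieli} asks
whether height one is decidable as well, which would make the height computable.

We answer this question in the negative. Our contributions are the following.

\para{Semilinearity of one-register images.}
Deciding whether the image of a one-register automaton is semilinear is
$\Sigma^0_2$-complete, and deciding whether it contains all data vectors is
$\Pi^0_1$-complete. Both lower bounds hold for deterministic automata with two
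labels. In particular, Parikh equivalence is undecidable for a class of automata
whose language equivalence is decidable, which reverses the situation for
context-free grammars.

The difficulty is that a multiset does not say which configuration of a
computation comes next, and that one register cannot hold two configurations at
once. We therefore represent each step by an interval of integers. The
intervals describe a computation exactly when they tile an initial segment of
the positive integers, and every failure to do so is witnessed by one linear
equation. The automaton checks that equation while visiting the intervals one
at a time.

\para{Comparison of semilinear sets.}
Undecidability does not come only from the images of height two. We show that
universality, hence inclusion and equality, is undecidable for semilinear sets
given by their bases and periods, even when the letters are bare atoms. So the
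decidability theorem of Ginsburg and Spanier \cite{GS} does not extend to data
vectors.

\para{Star height of one-register grammars.}
The images of one-register context-free grammars have unbounded star height
\cite{Danieli}. We show that every level $n\geq1$ of this hierarchy is
undecidable.

\para{Related Work.}
The closest works are \cite{HJLP,Danieli} and \cite{LP21}, which extends
rationality to hierarchical register automata. They concern the expressive
power of Parikh images. The move that we use to refute semilinearity, renaming
an atom inside a period, follows the non-semilinear example of \cite{HJLP}.

Accepting all incorrect encodings of computations is a classical technique.
Neven, Schwentick and Vianu \cite{NSV} use it for language universality of
nondeterministic register automata, with an encoding that depends on the order
of letters. Our arithmetization of counter machines is Conway's \cite{Conway},
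with an added padding factor, and the reduction for grammars follows the
pattern of Greibach's theorem \cite{Greibach}. Piskac and Kuncak \cite{PK08}
proved that quantified constraints on multisets with cardinalities are
undecidable. Their result is a relative of our theorem on semilinear sets, for
a richer formalism. We leave open the case of automata that have both a single
register and a single label.

\section{Preliminaries}

Fix a countably infinite set $\atoms$ of atoms. An alphabet is a set
$\Sigma=H\times\atoms$, where $H$ is a finite set of \emph{labels}. We follow
the definitions of \cite{HJLP,Danieli}.

\para{Data Vectors.}
A \emph{data vector} is a map $v\colon\Sigma\to\nats$ that vanishes on all but
finitely many letters. Its \emph{size} $|v|$ is the sum of its values. We write
$\zero$ for the zero vector and $U_\Sigma$ for the set of all data vectors. The
\emph{Parikh image} of a word counts the occurrences of each letter. For sets
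of vectors, $X+Y=\set{x+y\mid x\in X,\ y\in Y}$, and $X^*$ is the set of finite
sums of elements of $X$.

\para{Supports and Orbits.}
Permutations of $\atoms$ act on letters, vectors and sets. For finite
$S\subseteq\atoms$, an \emph{$S$-permutation} is one that fixes each atom of
$S$. The set $S$ \emph{supports} an object if all $S$-permutations fix that
object. A set is \emph{orbit-finite} if, for some $S$, it is a finite union of
orbits under the $S$-permutations; it then has the same property for every
finite superset of $S$. An \emph{orbit-finite union} is a union
$\bigcup_{i\in I}X_i$ where $I$ is orbit-finite and, for some $S$ supporting
$I$, we have $X_{\pi i}=\pi X_i$ for all $S$-permutations $\pi$. Vectors of
bounded size form finitely many orbits for each $S$.

\para{Rational and Semilinear Sets.}
The \emph{rational} sets are built from $\set{\zero}$ and the single letters by
sum, star and orbit-finite union. The \emph{star height} of a rational set is
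the least nesting depth of stars needed to build it. The set is
\emph{semilinear} if its height is at most one.

A \emph{linear set} has the form $g+P^*$. We say that it has \emph{width at
most $B$} if $|g|\leq B$, every $p\in P$ has $|p|\leq B$, and $P$ is supported
by at most $B$ atoms. A \emph{presentation} consists of finite sets of atoms
$D\subseteq S$, vectors $g_1,\ldots,g_m$ whose atoms lie in $S$, and sets
$P_1,\ldots,P_m$, each given as a finite union of orbits under the
$S$-permutations. It denotes the set
\[
 \bigcup_{j=1}^m\ \bigcup_{\pi\text{ a $D$-permutation}}\pi(g_j+P_j^*)\enspace.
\]
Membership of a vector $v$ in this set is decidable. Indeed, up to
$S$-permutations $v$ has finitely many images under $D$-permutations, and each
image has finitely many decompositions into nonzero vectors.

The next lemma restates the description of semilinear sets in \cite{HJLP} in
the form that we need.

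\begin{lemma}\label{lem:width}
For a set $X$ of data vectors with finite support $D$, the following are
equivalent: $(i)$ $X$ is semilinear; $(ii)$ for some $B$, the set $X$ is a union
of linear sets of width at most $B$; $(iii)$ $X$ has a presentation.
\end{lemma}
\begin{proof}
We prove that $(i)$ implies $(ii)$ by induction on an expression. A set $Y$
built without star has finite support and its vectors have bounded size. So $Y$
is a union of sets $g+\emptyset^*$ of bounded width, and $Y^*=\zero+Y^*$ is
linear of finite width. For sums we use
$(g+P^*)+(g'+P'^*)=(g+g')+(P\cup P')^*$. In an orbit-finite union, a bound on
the width that works for one index works for its whole orbit.

Assume $(ii)$, and let $S$ consist of $D$ and $2B$ further atoms. Each of the
linear sets can be moved by a $D$-permutation, which fixes $X$, to a set
$g+P^*$ such that $S$ contains the atoms of $g$ and supports $P$. There are
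finitely many such pairs $(g,P)$ of width at most $B$. Those with
$g+P^*\subseteq X$ form a presentation of $X$.

Finally, each $P_j$ in a presentation is an orbit-finite union of singletons,
and the pairs $(\pi g_j,\pi P_j)$ form an orbit-finite set. So a presentation
is an expression of height at most one.
\qed
\end{proof}

\para{One-Register Automata.}
A \emph{one-register automaton} $\aut$ has finitely many states, an initial
state, accepting states, and a register holding an atom. A transition rule
names a source state, a label and a target state. It is guarded by a Boolean
combination of equalities between the old content of the register, the atom
being read, the new content of the register, and possibly finitely many constant
atoms. The automaton is \emph{deterministic} if every configuration has at most
one successor for each letter. We write $\Pi(\aut)$ for the set of Parikh
images of accepted words. It is supported by the constants and the initial
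content of the register. Membership in $\Pi(\aut)$ is decidable, by trying all
orderings of the given vector.

The automata that we construct use no constants, store only atoms that they
have read, and ignore the initial content of the register. Our lower bounds
therefore apply to the models of both \cite{HJLP} and \cite{Danieli}.

\para{Proof Plan.}
Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Given a one-register automaton $\aut$ over $\Sigma$, it is
\begin{enumerate}
\item $\Sigma^0_2$-complete to decide whether $\Pi(\aut)$ is semilinear;
\item $\Pi^0_1$-complete to decide whether $\Pi(\aut)=U_\Sigma$.
\end{enumerate}
Both problems remain hard for deterministic automata with two labels.
\end{theorem}

The upper bounds are immediate. Universality says that every vector belongs to
$\Pi(\aut)$. By Lem.~\ref{lem:width}, semilinearity says that some presentation
agrees with $\Pi(\aut)$ on every vector.

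For the lower bounds we consider deterministic counter machines \cite{Minsky}
that start with all counters at zero and never stop. Each state either
increments a counter, or tests a counter and decrements it when it is positive.

\begin{problem}\label{pb:visits}
Given such a machine and a designated state, decide (a) whether that state is
visited only finitely often, and (b) whether it is never visited.
\end{problem}

A machine can enumerate a given recursively enumerable set without repetitions
and visit the designated state once for each element. Finiteness and emptiness
of such sets are $\Sigma^0_2$-complete and $\Pi^0_1$-complete, respectively
\cite{Soare}. So (a) is $\Sigma^0_2$-hard and (b) is $\Pi^0_1$-hard.

We turn the visits into multisets of integers (Sect.~\ref{sec:encoding}) and
construct an automaton whose image omits exactly the vectors encoding these
multisets (Sect.~\ref{sec:construction}). We then determine when that image is
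semilinear (Sect.~\ref{sec:semilinear}). The two applications are in
Sect.~\ref{sec:applications}.

\section{An Order-Free Encoding of Computations}\label{sec:encoding}

We first replace the machine by a function on integers, and then characterize
the initial segments of its orbit.

\subsection{From Machines to Maps}

A \emph{program} consists of an odd integer $q\geq3$, rationals
$\lambda_0,\ldots,\lambda_{q-1}>1$ with $q\lambda_r\in\nats$ for all $r$, and a
set $F\subseteq\set{0,\ldots,q-1}$, such that
\[ f(x)=\lambda_{x\bmod q}\cdot x \]
maps odd positive integers to odd positive integers and $x\mapsto f(x)-x$ is
injective on them. We denote the program by $f$. A number $x$ is \emph{marked}
if $x\bmod q\in F$. We put $\chi(x)=1$ if $x$ is marked and $\chi(x)=0$
otherwise. The \emph{orbit} of $f$ is the increasing sequence
$1,f(1),f^2(1),\ldots$ Injectivity is needed only in
Sect.~\ref{sec:applications}.

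\begin{lemma}\label{lem:program}
From an instance of Pb.~\ref{pb:visits} one can compute a program whose orbit
has as many marked numbers as there are visits to the designated state.
\end{lemma}
\begin{proof}
Assign distinct odd primes $p_s$ and $p_c$ to the states $s$ and the counters
$c$, and let $q$ be their product. For $0\leq r<q$ we define a fraction
$\nu_r/\delta_r$. If no state prime divides $r$, it is $p_{s_0}/1$, where $s_0$
is the initial state. If several do, it is $1/1$. If $p_s$ is the only state
prime dividing $r$, it is
\[
\begin{cases}
 p_{s'}p_c/p_s & \text{if $s$ increments $c$ and goes to $s'$,}\\
 p_{s'}/(p_sp_c) & \text{if $s$ tests $c$, $p_c\mid r$, and the positive branch
   goes to $s'$,}\\
 p_{s'}/p_s & \text{if $s$ tests $c$, $p_c\nmid r$, and the zero branch goes
   to $s'$.}
\end{cases}
\]
In all cases $\nu_r$ and $\delta_r$ are odd and $\delta_r$ divides $\gcd(r,q)$.
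By the Chinese remainder theorem, choose $N_r>\delta_r$ with
\[
 N_r\equiv1\pmod q\qquad\text{and}\qquad
 \nu_rN_r\equiv\delta_r+2^{r+1}\pmod{2^{r+2}}\enspace.
\]
Then $N_r$ is odd. Put $\lambda_r=\nu_rN_r/\delta_r$, so that $\lambda_r>1$ and
$q\lambda_r\in\nats$.

If $x$ is odd and $x\equiv r\pmod q$, then $x/\delta_r$ is an odd integer.
Hence $f(x)$ is odd, and $f(x)-x=(x/\delta_r)(\nu_rN_r-\delta_r)$ is divisible
by $2^{r+1}$ but not by $2^{r+2}$. So $f(x)-x$ determines $r$, and then $x$.

By induction on $t$, if after $t$ steps the machine is in state $s$ with
counter values $n_c$, then $f^{t+1}(1)$ is the product of
$p_s\prod_cp_c^{n_c}$ and an integer coprime to $q$. It remains to mark the
residues divisible by the prime of the designated state. The number $1$ is not
marked.
\qed
\end{proof}

\subsection{Computations as Tilings}

Fix a program $f$. A \emph{trace} is a multiset
$\set{1,f(1),\ldots,f^{n-1}(1)}$, with $n\geq1$, whose largest element is
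marked. Traces correspond one-to-one to the marked numbers of the orbit.

Let $x_1,\ldots,x_n$ be a nonempty multiset of odd positive integers, and put
$T=\sum_{i=1}^n(f(x_i)-x_i)$. We say that it has
\begin{description}
\item[an overlap] if $x_i\leq x_j<f(x_i)$ for some $i\neq j$;
\item[an overflow] if $f(x_j)>T+\chi(x_j)$ for some $j$.
\end{description}

\begin{lemma}\label{lem:tiling}
A nonempty multiset of odd positive integers is a trace if and only if it has
neither an overlap nor an overflow.
\end{lemma}
\begin{proof}
Number the elements so that $x_1\leq\cdots\leq x_n$. In a trace we have
$f(x_j)=x_{j+1}$ for $j<n$, so there is no overlap and $T=f(x_n)-1$. Then
$f(x_j)\leq x_n\leq T$ for $j<n$, and $f(x_n)=T+\chi(x_n)$. So there is no
overflow.

Conversely, consider the nonempty intervals $[x_i,f(x_i))$. Without an overlap
they are pairwise disjoint, and without an overflow they lie in $[1,T+1)$.
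Their lengths add up to $T$, so they tile $[1,T+1)$. Hence $x_1=1$,
$x_{j+1}=f(x_j)$ for $j<n$, and $f(x_n)=T+1$. The last equality is an overflow
unless $x_n$ is marked.
\qed
\end{proof}

\begin{example}
Let $f(x)=3x$, and mark the multiples of $9$. The trace $\set{1,3,9}$ gives the
tiling of $[1,27)$ by $[1,3)$, $[3,9)$ and $[9,27)$. Adding $5$ creates an
overlap. Removing $3$ leaves $T=20$, and $f(9)=27>21$ is an overflow.
\qed
\end{example}

\section{Constructing the Automaton}\label{sec:construction}

Let $\Sigma=\set{\hd,\un}\times\atoms$, where $\hd$ stands for \emph{head} and
$\un$ for \emph{unit}. In this section we let a deterministic automaton test
first regular properties of multisets, then linear equations, and finally the
conditions of Lem.~\ref{lem:tiling}. All multisets of numbers below are finite
and consist of positive integers. We write $\sigma(M)$ for the sum of the
multiset $M$.

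\para{Proper Vectors and Shapes.}
A vector $v$ is \emph{proper} if $v(\lt\hd a)=1$ for every atom $a$ that occurs
in it. Such an atom is a \emph{token} if $v(\lt\un a)=0$. Otherwise the number
$v(\lt\un a)$ is its \emph{part}. The \emph{type} of $v$ is the pair $(M,k)$
formed by its multiset of parts and its number of tokens.

A \emph{shape} is a word over $\set{\sopen,\scont,\stok}$ that begins with
$\sopen$. Cutting it before each $\sopen$ yields its \emph{blocks}, and the
\emph{size} of a block is its number of letters other than $\stok$. The
\emph{type} of a shape is the pair formed by its multiset of block sizes and
its number of letters $\stok$.

\begin{lemma}\label{lem:shapes}
Given a regular language $K$ of shapes, one can construct a deterministic
one-register automaton $\aut$ over $\Sigma$ such that
\begin{enumerate}
\item $\Pi(\aut)$ contains all vectors that are not proper, and all vectors in
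which the label $\un$ does not occur;
\item a proper vector with at least one part is in $\Pi(\aut)$ if and only if
its type is the type of a shape in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The automaton accepts the empty word and the one-letter words $\lt\hd a$. It
stores the atom $a$ of the first letter, and proceeds according to how the
input begins.
\begin{itemize}
\item[(a)] After $\lt\un a$, it accepts if $\lt\hd a$ never occurs.
\item[(b)] After $\lt\hd a\lt\hd a$, it accepts whatever follows.
\item[(c)] After $\lt\hd a\lt\hd b$ with $b\neq a$, it accepts if $\un$ never
occurs.
\item[(d)] After $\lt\hd a\lt\un a$, it feeds $\sopen$ to a deterministic
finite automaton for $K$, and translates the remaining input as follows. A
letter $\lt\un b$, where $b$ is the stored atom, becomes $\scont$. A letter
$\lt\un b$ with any other $b$ must be followed immediately by $\lt\hd b$; this
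pair becomes $\sopen$, and $b$ is stored. Every other letter $\lt\hd b$ becomes
$\stok$. The input is accepted if it is translated completely into a word of
$K$.
\end{itemize}
All other inputs are rejected. This automaton is deterministic.

A vector that is not proper has an atom with a unit and no head, or an atom
with two heads. It can be ordered so as to be accepted in (a) or (b). Vectors
of size at least two without units are accepted in (b) or (c). This proves the
first claim.

A proper vector with a part can be accepted only in (d). Suppose that it is.
Each $\sopen$ and each $\stok$ consumes one head, and these heads carry pairwise
distinct atoms because the vector is proper. Each unit carries the atom of the
$\sopen$ that opens its block. Hence the block sizes are the parts, and the
letters $\stok$ correspond to the tokens. Conversely, if a proper vector has the
type of a shape in $K$, we assign its atoms to the blocks and to the letters
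$\stok$ of that shape. This orders the vector into a word accepted in (d).
\qed
\end{proof}

\begin{example}
The shape $\sopen\scont\stok\sopen\stok$ has type $(\set{2,1},2)$. For distinct
atoms $a,b,c,d$, it is the translation of
$\lt\hd a\lt\un a\lt\un a\lt\hd c\lt\un b\lt\hd b\lt\hd d$.
\qed
\end{example}

\para{Linear Tests.}
Let $\waut$ be a nondeterministic finite automaton over $\set{\sopen,\scont}$
that accepts only shapes and has an integer weight on each transition. The
weight of a run is the sum of the weights of its transitions. A \emph{run on
$M$} is an accepting run on some shape of type $(M,0)$. We say that $\waut$
\emph{detects} the set of those $M$ on which it has a run of weight zero.

\begin{lemma}\label{lem:positive}
Detectable sets are effectively closed under union. For every $\waut$, the set
of multisets on which $\waut$ has a run of positive weight is effectively
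detectable.
\end{lemma}
\begin{proof}
For union, take the union of the automata. For the second claim, allow each
positive weight $w$ to be lowered to any of $0,\ldots,w-1$, and require in the
finite control that this happens at least once. A modified run of weight zero
comes from a run of positive weight. Conversely, a positive total weight is at
most the sum of the positive weights along the run, so it can be lowered to
exactly zero.
\qed
\end{proof}

The tokens let us compute the weight of a run by counting.

\begin{lemma}\label{lem:tokens}
Given $\waut$, one can compute an integer $C\geq1$ and a regular language $K$ of
shapes with the following property. For nonempty $M$ and $k\in\nats$, the pair
$(M,k)$ is the type of a shape in $K$ if and only if $k\neq C\sigma(M)$ or $M$
belongs to the set detected by $\waut$.
\end{lemma}
\begin{proof}
Let $C\geq1$ bound the absolute values of the weights. Let $K_<$ consist of the
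shapes in which each $\sopen$ or $\scont$ is followed by at most $C$ consecutive
letters $\stok$, and at least one is followed by fewer. Let $K_>$ consist of
those in which each is followed by at least $C$, and at least one by more. The
types of these shapes are exactly the pairs with $k<C\sigma(M)$ and with
$k>C\sigma(M)$, respectively.

Let $K_=$ be the language obtained from $\waut$ by letting each transition of
weight $w$ read its own letter and then $\stok^{C+w}$. A run on $M$ of weight
$z$ yields a shape of type $(M,C\sigma(M)+z)$, and every shape in $K_=$ arises
in this way. So $K=K_<\cup K_>\cup K_=$ has the required property.
\qed
\end{proof}

\para{Codes.}
We store a trace in the odd elements of a multiset. We also allow even
elements, which play no role in the computation and serve to rule out
semilinearity in Sect.~\ref{sec:semilinear}. Let $\sigma_1(M)$ be the sum of
the odd elements of $M$, let $\sigma_2(M)$ be the sum of those congruent to $2$
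modulo $4$, and let $\sigma_4(M)$ be the sum of those divisible by $4$. We call
$M$ a \emph{code} if its odd elements form a trace and
\[ \sigma_2(M)=\sigma_4(M)\leq\sigma_1(M)\enspace. \]
Every trace is itself a code.

\begin{lemma}\label{lem:noncodes}
Given a program $f$, the set of nonempty multisets that are not codes is
effectively detectable.
\end{lemma}
\begin{proof}
A nonempty multiset with $\sigma_2=\sigma_4\leq\sigma_1$ has an odd element. By
Lem.~\ref{lem:tiling}, a nonempty multiset therefore fails to be a code exactly
when one of $\sigma_2-\sigma_4$, $\sigma_4-\sigma_2$, $\sigma_4-\sigma_1$ is
positive, or its odd elements have an overlap or an overflow. By
Lem.~\ref{lem:positive} we may treat these cases separately, and test either for
weight zero or for positive weight.

At the start of each block, our automata guess its size modulo $4q$, and they
verify the guess at its end. They may also single out one or two blocks. The
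weight of a letter can depend on this information, and is zero unless specified.

\smallskip\noindent\emph{Sums.}
Each of the three differences is computed by giving weight $1$ or $-1$ to the
letters in blocks of the appropriate residues modulo $4$.

\smallskip\noindent\emph{Overlap.}
Single out two blocks of odd sizes $x$ and $y$, and let $r=x\bmod q$. Each
letter of the block of size $x$ receives any integer weight from $q$ to
$q\lambda_r$, and at least one receives less than $q\lambda_r$. The possible
totals for this block are exactly the integers in $[qx,qf(x))$. Each letter of
the block of size $y$ receives weight $-q$. Total weight zero is possible if and
only if $x\leq y<f(x)$.

\smallskip\noindent\emph{Overflow.}
Let $x_1,\ldots,x_n$ be the odd block sizes. Single out a block of size $x_j$,
give weight $q$ to each of its letters, and add $-q\chi(x_j)$ to the weight of
its first letter. In every other block of odd size $x_i$, give each letter the
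weight $q-q\lambda_{x_i\bmod q}$. The total weight is
\[
 q\Bigl(x_j-\chi(x_j)-\sum_{i\neq j}\bigl(f(x_i)-x_i\bigr)\Bigr)
 =q\bigl(f(x_j)-T-\chi(x_j)\bigr)\enspace,
\]
which is positive for some $j$ exactly when there is an overflow.
\qed
\end{proof}

Applying Lem.~\ref{lem:noncodes}, Lem.~\ref{lem:tokens} and
Lem.~\ref{lem:shapes} in turn gives the automaton that we need.

\begin{proposition}\label{prop:automaton}
Given a program $f$, one can compute an integer $C\geq1$ and a deterministic
one-register automaton $\aut_f$ over $\Sigma$ such that
$\Pi(\aut_f)=U_\Sigma\setminus\Cod$, where $\Cod$ is the set of proper vectors
of type $(M,C\sigma(M))$ with $M$ a code.
\end{proposition}

\section{When the Image Is Semilinear}\label{sec:semilinear}

If the orbit has many marked numbers, codes may contain many large even
elements. A linear set of small width cannot keep $\sigma_2$ and $\sigma_4$
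apart on such vectors, because units can be moved between two atoms outside the
support of its periods.

\begin{proposition}\label{prop:semilinear}
The set $\Pi(\aut_f)$ is semilinear if and only if the orbit of $f$ contains
finitely many marked numbers.
\end{proposition}
\begin{proof}
Write $X=\Pi(\aut_f)$. Suppose that there are finitely many marked numbers in
the orbit, hence finitely many traces. A code satisfies
$\sigma(M)\leq3\sigma_1(M)$, so the vectors of $\Cod$ have size at most some
$N$. Then $X$ is the union of its vectors of size at most $N$ and of the linear
sets $g+\Sigma^*$ with $|g|=N+1$, where letters are read as vectors of size one.
By Lem.~\ref{lem:width}, $X$ is semilinear.

Now suppose that there are infinitely many traces, and that $X$ is a union of
linear sets of width at most $B\geq1$. We exhibit a vector of $\Cod$ in $X$.

\smallskip\noindent\emph{An unbalanced vector.}
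Put $L=4\cdot B!$, and choose $e\equiv2\pmod4$ with $e\geq B(B^2L+2)$. Choose a
trace whose sum is at least $4Be+L$. Let $M$ consist of this trace, $4B-1$
copies of $e$, one copy of $e+2L$, and $2B$ copies of $2e$. Then
\[ \sigma_2(M)=4Be+2L\qquad\text{and}\qquad\sigma_4(M)=4Be\enspace, \]
so $M$ is not a code. Let $v$ be a proper vector of type $(M,C\sigma(M))$. Since
$v\in X$, there is a linear set $g+P^*\subseteq X$ of width at most $B$ with
\[ v=g+p_1+\cdots+p_m\qquad\text{for some }p_1,\ldots,p_m\in P\enspace. \]
Let $S$ be a support of $P$ with $|S|\leq B$. Choose an atom $a\notin S$ whose
part is congruent to $2$ modulo $4$, and a set $Z$ of $B$ atoms outside $S$ whose
parts equal $2e$.

\smallskip\noindent\emph{Many similar periods.}
The letter $\lt\un a$ occurs at least $e$ times in $v$, and at most $B$ times in
each summand. So it occurs in $p_i$ for at least $(e-B)/B\geq B^2L+1$ indices
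$i$. The letter $\lt\hd a$ occurs in at most one $p_i$. Hence at least $B^2L$
indices $i$ are such that $p_i$ contains $\lt\un a$ but not $\lt\hd a$. Such a
$p_i$ involves at most $B-1$ atoms besides $a$, so it omits some atom of $Z$.

By the pigeonhole principle, there are $j\in\set{1,\ldots,B}$ and $b\in Z$ such
that, for at least $L$ of these indices, $p_i$ contains $\lt\un a$ exactly $j$
times and does not involve $b$.

\smallskip\noindent\emph{Restoring the balance.}
Let $\tau$ be the transposition of $a$ and $b$. It is an $S$-permutation, so
$\tau P=P$. For the indices just found, $\tau p_i$ is obtained from $p_i$ by
replacing $j$ letters $\lt\un a$ with $\lt\un b$. Replace $p_i$ by $\tau p_i$ for
exactly $L/j$ of them. The resulting vector $v'$ belongs to $g+P^*$, hence to
$X$, and differs from $v$ by the transfer of $L$ units from $a$ to $b$.

Since $L<e$, the vector $v'$ is proper and has the same tokens as $v$. Its
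multiset $M'$ of parts has the same sum and the same odd elements as $M$. Since
$4$ divides $L$, the parts of $a$ and $b$ keep their residues modulo $4$. Thus
\[ \sigma_2(M')=\sigma_4(M')=4Be+L\leq\sigma_1(M')\enspace. \]
So $M'$ is a code and $v'\in\Cod$, a contradiction. By Lem.~\ref{lem:width}, $X$
is not semilinear.
\qed
\end{proof}

Given an instance of Pb.~\ref{pb:visits}, compute $f$ by Lem.~\ref{lem:program}
and $\aut_f$ by Prop.~\ref{prop:automaton}. The designated state is visited
finitely often if and only if $\Pi(\aut_f)$ is semilinear, by
Prop.~\ref{prop:semilinear}. It is never visited if and only if there is no
trace, that is, if and only if $\Pi(\aut_f)=U_\Sigma$. Th.~\ref{thm:main} is
proved.

\begin{corollary}
For deterministic one-register automata with two labels:
\begin{enumerate}
\item equality and inclusion of Parikh images are undecidable;
\item the star height of the Parikh image is not computable;
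\item no computable function of $\aut$ bounds the least width $B$ in
Lem.~\ref{lem:width} for all $\aut$ with semilinear image.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two claims follow directly from Th.~\ref{thm:main}. Given a computable
bound on $B$, the proof of Lem.~\ref{lem:width} would yield a computable finite
list of presentations such that $\Pi(\aut)$ is semilinear exactly when it equals
one of them. Semilinearity would then be in $\Pi^0_1$, contradicting its
$\Sigma^0_2$-hardness.
\qed
\end{proof}

\section{Applications}\label{sec:applications}

We apply the construction below and above the class of one-register images:
first to semilinear sets given explicitly, then to the images of grammars.

\subsection{Semilinear Sets of Data Vectors}

In this subsection there is a single label, and we identify the alphabet with
$\atoms$. For $R\subseteq\nats^{k+1}$, let $E(R)$ be the set of vectors $v$ for
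which there are distinct atoms $a_1,\ldots,a_k$ with
$(v(a_1),\ldots,v(a_k),|v|)\in R$.

\begin{lemma}\label{lem:presburger}
From a Presburger formula defining $R$ one can compute a presentation of
$E(R)$.
\end{lemma}
\begin{proof}
Let $R'$ be the set of $z\in\nats^{k+1}$ such that
$(z_1,\ldots,z_k,z_1+\cdots+z_{k+1})\in R$. Every Presburger-definable subset of
$\nats^{k+1}$ is effectively a finite union of sets $c+Q^*$ with $Q$ finite
\cite{GS}. Write $R'$ in this form.

Fix distinct atoms $a_1,\ldots,a_k$. For $z\in\nats^{k+1}$, let $[z]$ be the set
of vectors with value $z_i$ at $a_i$ for $i\leq k$, and with total value
$z_{k+1}$ on the other atoms. It is a finite union of orbits under the
$\set{a_1,\ldots,a_k}$-permutations, and $[z+z']=[z]+[z']$. Hence $E(R)$ is the
closure under all permutations of the finitely many sets
$g+\bigl(\bigcup_{z\in Q}[z]\bigr)^*$, where $c+Q^*$ ranges over the components
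of $R'$ and $g$ over representatives of the orbits in $[c]$.
\qed
\end{proof}

\begin{theorem}\label{thm:semilinear}
It is $\Pi^0_1$-complete to decide whether a presentation over the alphabet
$\atoms$ denotes $U_\atoms$. Hence inclusion and equality of semilinear sets of
data vectors are undecidable.
\end{theorem}
\begin{proof}
The upper bound holds because membership is decidable. For the lower bound, let
$f$ be a program and put $d(x)=f(x)-x$. The graph of $f$ and the set of marked
numbers are Presburger definable. With $x$ and $y$ ranging over odd positive
integers, let $Y$ be the set of vectors $v$ that satisfy at least one of the
following:
\begin{itemize}
\item[(a)] $|v|=0$;
\item[(b)] some $v(a)$ is positive and not of the form $d(x)$;
\item[(c)] $v(a)=d(x)$ and $v(b)=d(y)$ for some $a\neq b$ and $x\leq y<f(x)$;
\item[(d)] $v(a)=d(x)$ for some $a$ and $x$ with $f(x)>|v|+\chi(x)$.
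\end{itemize}
By Lem.~\ref{lem:presburger}, we can compute a presentation of $Y$.

Suppose that $v$ satisfies neither (a) nor (b). Since $d$ is injective, the
nonzero values of $v$ are $d(x_1),\ldots,d(x_n)$ for a unique nonempty multiset
$x_1,\ldots,x_n$ of odd numbers. Every such multiset arises from some $v$, and
$|v|=T$. Conditions (c) and (d) say that the multiset has an overlap and an
overflow, respectively. By Lem.~\ref{lem:tiling}, $Y=U_\atoms$ if and only if
there is no trace. With Lem.~\ref{lem:program}, this reduces
Pb.~\ref{pb:visits}(b) to universality.
\qed
\end{proof}

\subsection{One-Register Grammars}

In a \emph{binary one-register grammar}, every nonterminal carries one atom. A
production has at most two symbols on its right-hand side, and is guarded by a
Boolean combination of equalities between the atoms involved
\cite{CK98,HJLP,Danieli}. We use two known facts. The Parikh image of such a
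grammar is rational \cite{HJLP}, and for every $n\geq0$ there is such a grammar
whose image has star height exactly $n$ \cite{Danieli}.

Let $\Sigma$ and $\Sigma'$ be alphabets with disjoint sets of labels. For a set
$Y$ of vectors over $\Sigma\cup\Sigma'$ and $c\in U_\Sigma$, define the
\emph{slice} $Y_c=\set{z\in U_{\Sigma'}\mid c+z\in Y}$.

\begin{lemma}\label{lem:slice}
If $Y$ is rational of star height at most $n$, then so is every slice $Y_c$.
\end{lemma}
\begin{proof}
We use induction on an expression for $Y$, for all $c$ at once. A slice of
$\set{\zero}$ or of a single letter is empty, $\set{\zero}$, or a single letter.
For sums and stars we have
\[
 (Y+Y')_c=\bigcup_{c=c_1+c_2}(Y_{c_1}+Y'_{c_2})\enspace,\qquad
 (Y^*)_c=(Y_\zero)^*+\bigcup(Y_{c_1}+\cdots+Y_{c_m})\enspace,
\]
where the last union ranges over the finitely many decompositions of $c$ into
$m\geq0$ nonzero vectors. Finally, a slice of an orbit-finite union is the union
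of the slices. This union is orbit-finite once the atoms of $c$ are added to the
support.
\qed
\end{proof}

\begin{theorem}\label{thm:grammars}
For every fixed $n\geq1$, it is undecidable whether the Parikh image of a binary
one-register grammar has star height at most $n$.
\end{theorem}
\begin{proof}
Fix a binary one-register grammar $G$ whose image $Z$ has star height $n+1$.
After renaming labels, its alphabet $\Sigma'$ is disjoint from
$\Sigma=\set{\hd,\un}\times\atoms$. Let $\aut$ be one of the automata $\aut_f$.
Its transition rules can be read as right-linear productions. So we can
construct a binary one-register grammar for
$L(\aut)\cdot\Sigma'^*\cup\Sigma^*\cdot L(G)$, whose start symbol passes its
atom on to the start symbol of $G$. The Parikh image of this language is
\[ Y=(\Pi(\aut)+U_{\Sigma'})\cup(U_\Sigma+Z)\enspace. \]
If $\Pi(\aut)=U_\Sigma$, then $Y$ contains all vectors and has height one.
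Otherwise, pick $c\in U_\Sigma\setminus\Pi(\aut)$. Then $Y_c=Z$, so $Y$ has
height at least $n+1$ by Lem.~\ref{lem:slice}. Thus $Y$ has height at most $n$
exactly when $\Pi(\aut)=U_\Sigma$, which is undecidable by the proof of
Th.~\ref{thm:main}.
\qed
\end{proof}

\end{document}
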